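\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Self-intersections and the lower central series]{Bounds on the self-intersection number of curves deep in the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the self-intersection number of a non-trivial curve in the $k$th term of the lower central series of a surface group. On a fixed surface our bound is quadratic in $k$, the order expected by Malestein and Putman. The previous bound was linear. We also prove a linear bound that holds on all orientable surfaces at once, in place of their logarithmic one.
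\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface with non-abelian fundamental group $\pi$. The lower central series is given by $\gamma_1(\pi)=\pi$ and $\gamma_{k+1}(\pi)=[\gamma_k(\pi),\pi]$. In this paper, we ask how often a non-trivial curve in $\gamma_k(\pi)$ must cross itself. Our starting point is an idea that Sapir used to count closed geodesics \cite{Sapir}: however long it is, a curve with $K$ self-intersections is made of only $O(\sqrt K)$ simple pieces. We show that if the pieces are chosen well, then on average each adds a bounded amount to the depth of the curve in the lower central series.

\subsection{Statement of results}

For $x\in\pi$, let $i(x)$ be the least number of double points of a generic curve freely homotopic to $x$. Following Malestein and Putman \cite{MP10}, set
\[
 m(S,k)=\min\{i(x)\ |\ x\in\gamma_k(\pi),\ x\neq1\}.
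\]

\begin{theorem}\label{thm:quad}
There is an absolute constant $c>0$ so that for every compact orientable surface $S$ with Euler characteristic $\chi<0$, and every $k\geq1$,
\[
 m(S,k)\geq c\,\frac{k^2}{|\chi|^3}-1.
\]
\end{theorem}

Our second bound does not depend on the surface, which may be closed or of infinite type.

\begin{theorem}\label{thm:unif}
For every orientable surface $S$ with non-abelian fundamental group, and every $k\geq1$,
\[
 m(S,k)\geq\frac{k}{200}-1.
\]
\end{theorem}

The derived series, indexed so that $\pi^{(0)}=\pi$, satisfies $\pi^{(k)}\subset\gamma_{2^k}(\pi)$. This gives:

\begin{cor}\label{cor:derived}
If $x\in\pi^{(k)}$ is non-trivial, then $i(x)\geq 2^k/200-1$. If $S$ is compact, then also $i(x)\geq c\,4^k/|\chi|^3-1$.
\end{cor}

The proof of Theorem \ref{thm:quad} also gives a form of residual finiteness in which $\sqrt{i(x)}$ takes the place of word length.

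\begin{cor}\label{cor:cover}
Let $S$ be compact. Every non-trivial $x\in\pi$ lies outside some subgroup of index at most $C_S\sqrt{i(x)+1}$, where $C_S$ depends only on $S$.
\end{cor}

\subsection{Previous results}

Malestein and Putman \cite{MP10} proved that if $S$ has genus $g$ and $n\geq1$ boundary components, then
\begin{equation}\label{eq:MP}
 m(S,k)\geq\frac{k}{4g+n-1}-1.
\end{equation}
For arbitrary $S$ they proved $m(S,k)\geq\log_8k-1$, and for the derived series they obtained a lower bound of order $2^{k/2}$. These are the best earlier bounds that we know of.

To get (\ref{eq:MP}), they turn a curve with $K$ self-intersections into a word of length $O(K)$. Sharpening work of Fox \cite{Fox}, they show that a non-trivial word in the $k$th term of the lower central series of a free group has length at least $k$. They later proved a linear bound on word length for closed surface groups as well \cite{MP21}.

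In \cite{MP10} they conjectured that the shortest such word has length of order $k^2$, which would make (\ref{eq:MP}) quadratic. Elkasapy and Thom \cite{ET} disproved this by constructing words of length $O(k^{1.442})$. So that route cannot answer the following question.

\begin{ques}
Does $m(S,k)$ grow at least quadratically in $k$?
\end{ques}

Theorem \ref{thm:quad} says that it does. We do not determine the exact growth rate: the words of Elkasapy and Thom give $m(S,k)=O(k^{2.89})$, and the gap between the exponents $2$ and $2.89$ remains.

Sapir's square root bound has a geometric counterpart. A curve with $K$ self-intersections has length $O(\sqrt K)$ in some hyperbolic metric \cite{AGPS,AS}. That metric can be very thin, so this does not give a word of length $O(\sqrt K)$.

\section{Strategy of the proof}

Sapir's decomposition cannot be used as it stands, because a product of just two simple loops can be arbitrarily deep. For instance, take a simple loop $a$ and form $a\cdot ga^{-1}g^{-1}$ with $g\in\gamma_k(\pi)$. We need pieces that all fit one model of the surface. The proof of Theorem \ref{thm:quad} has the following steps.

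\begin{itemize}
\item Under a suitable matrix representation, the off-diagonal entries of an element of $\gamma_k(\pi)$ are divisible by $2^{\lfloor k/2\rfloor}$ (Section \ref{sec:matrices}). So we look for a non-zero entry of size $e^{O(\sqrt K)}$.
\item We cut the curve into $O(\sqrt K)$ pieces, each lying in an annulus (Proposition \ref{prop:levels}). Such a piece may be very long, but up to homotopy it consists of at most two simple arcs.
\item A piece that turns $w$ times around its annulus will cost a factor comparable to $1+w$. As in \cite{Sapir}, non-simple pieces are forced to cross each other. This bounds the product of the costs by $e^{O(\sqrt K)}$ (Lemmas \ref{lem:turn} and \ref{lem:pants}).
\item We build a representation over $\Z[\tau]$ in which the cores of the annuli are unipotent, and read off the leading coefficient of one entry (Proposition \ref{prop:rep}).
\end{itemize}

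Theorem \ref{thm:unif} follows the same outline. There we allow $O(K)$ pieces, and use a different representation, for which the cost of a piece does not depend on the surface.

Several tools come from elsewhere. Bounding matrix entries is a standard approach to residual properties \cite{BR,Rivin}. Cutting along level sets is a method from graph planarization \cite{DV}, and a bound like Corollary \ref{cor:pantsdec} is in \cite{CHM}. The representation in Section \ref{sec:fixed} combines Baumslag's folding and twisting argument \cite{Baumslag} with a top term computation like that of Maloni and Series \cite{MS}. The numbers $\lambda(a)$ below are versions of Penner's lambda lengths \cite{Penner}.

Throughout, surfaces are orientable and $C$ is an absolute constant that may change from line to line. We use two standard facts. First, if $x$ is the $j$th power of an essential or peripheral simple closed curve, then $|j|\leq i(x)+1$. Second, any finite collection of closed curves can be homotoped so that each curve, and each pair of curves, has the least possible number of crossings \cite{GS}. In particular, given a simple multicurve $P$, we can draw $x$ with $i(x)$ crossings and with as few points on $P$ as possible. Then $P$ cuts $x$ into \emph{essential} arcs, meaning arcs that are not homotopic rel endpoints into the boundary.

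\section{Reduction to matrices}\label{sec:matrices}

\begin{lem}\label{lem:depth}
Let $R$ be a commutative ring and let $q\in R$. Let $\Gamma<\GL_n(R)$ satisfy $(g-I)(h-I)\equiv0\pmod q$ for all $g,h\in\Gamma$. Then every element of $\gamma_k(\Gamma)$ is congruent to $I$ modulo $q^{\lfloor k/2\rfloor}$.
\end{lem}

\begin{proof}
The additive span $\mathfrak a$ of the matrices $g-I$ is a two-sided ideal in the ring spanned by $\Gamma$. Since
\[
 g^{-1}h^{-1}gh-I=g^{-1}h^{-1}\big((g-I)(h-I)-(h-I)(g-I)\big),
\]
induction gives $\gamma_k(\Gamma)\subset I+\mathfrak a^k$. By hypothesis, $q$ divides every element of $\mathfrak a^2$.
\end{proof}

Write $\PSL_2(R)=\SL_2(R)/\{\pm I\}$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{cor}\label{cor:depth}
Let $x\in\gamma_k(\pi)$ with $k\geq2$.
\begin{enumerate}
\item[(a)] Let $\hat\pi<\pi$ have index at most $2$, and let $\rho:\hat\pi\to\PSL_2(\Z[\tau])$ be trivial modulo $2$. Then $x\in\hat\pi$ and $\rho(x)\equiv\pm I$ modulo $2^{\lfloor k/2\rfloor}$.
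\item[(b)] Let $R$ contain $\Z[\sqrt2]$, and let $\rho:\pi\to\PSL_2(R)$ take only the values $I$ and $J$ modulo $\sqrt2$. Then $\rho(x)\equiv\pm I$ modulo $(\sqrt2)^{\lfloor k/2\rfloor}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (b) follows from the lemma because $(J-I)^2=-2J$. Part (a) is immediate when $\hat\pi=\pi$.

Suppose $\hat\pi$ has index $2$, so that it contains $\gamma_2(\pi)$. Let $\Gamma_0$ be the kernel of reduction modulo $2$ in $\SL_2(\Z[\tau])$. Inducing $\rho$ gives a homomorphism from $\pi$ to $(\Gamma_0/\{\pm I\})\wr\Z/2$, whose first coordinate on $\hat\pi$ is $\rho$. This group is a quotient of $\Gamma=\Gamma_0\wr\Z/2<\GL_4(\Z[\tau])$. Modulo $2$, each element of $\Gamma$ is $I$ or the matrix $W$ that swaps the two blocks. As $(W-I)^2=2(I-W)$, the lemma applies to $\Gamma$ with $q=2$.
\end{proof}

\section{Cutting a curve into few pieces}

In this section, $Y$ is a compact connected surface with Euler characteristic $\chi<0$. A \emph{diagram} $G$ in $Y$ is a finite collection of closed curves and proper arcs in general position. Its \emph{edges} are the components left after removing its crossings, and its \emph{regions} are the components of $Y\setminus G$. Graphs in $Y$ are always in general position with respect to $G$.

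\subsection{Skeleta}

\begin{defi}
A \textbf{skeleton} is a finite graph $H$ in the interior of $Y$, with all vertices of degree at least $3$, that cuts $Y$ into annuli. It is a \textbf{spine} if each of these annuli is a collar of a component of $\partial Y$.
\end{defi}

Every skeleton of a pair of pants is a spine. Indeed, its regular neighborhood is planar with Euler characteristic $-1$, so it is a pair of pants. No annulus can join two of its boundary curves, since $Y$ is planar.

\begin{lem}\label{lem:clean}
A finite graph in the interior of $Y$ that cuts $Y$ into discs and annuli contains a skeleton. If $\partial Y\neq\emptyset$ and all the annuli are collars of $\partial Y$, then it contains a spine.
\end{lem}

\begin{proof}
Repeat the following two operations for as long as possible. If an edge separates a disc from a different face, delete it. If a component is a tree, delete it; this turns the surrounding annulus into a disc. The faces remain discs and annuli.

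If a disc is left at the end, it is adjacent only to itself. Then $Y$ is closed and this disc is the only face. In that case, delete an edge lying on a cycle, which turns the disc into an annulus.

Now prune leaves, erase vertices of degree $2$, and delete components that are circles. Since $Y$ is not a torus, deleting a circle merges two different annuli into one. The result is a skeleton. Under the extra hypothesis no tree or circle component can occur, because $Y$ is not a disc or an annulus. So the annuli remain collars throughout.
\end{proof}

\subsection{Bound on the number of pieces}

\begin{prop}\label{prop:levels}
Let $G$ be a diagram in $Y$ with $K$ crossings and $b$ endpoints. There is a skeleton $H$ with
\[
 \#(G\cap H)\leq b+10\sqrt{|\chi|K}+28|\chi|.
\]
\end{prop}

\begin{proof}
If $Y$ is closed, let $Y'$ be $Y$ with a small open disc removed from one region. Otherwise let $Y'=Y$. The \emph{height} of a region is the least number of times that a path from it to $\partial Y'$ crosses $G$. For $t\geq0$, let $X_t$ be the union of the closures of the regions of height at most $t$. Take thin regular neighborhoods $U_t$ of $X_t$, each in the interior of the next. Every component of $U_t$ meets $\partial Y'$. The frontier $B_t$ of $U_t$ in $Y'$ is a union of simple closed curves.

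The curves $B_t$ meet $G$ once for each end of an edge that is not in $X_t$ but is incident to a crossing in $X_t$. Suppose the lowest region at a crossing has height $s$. Then the crossing is not in $X_t$ for $t<s$, at least two of its four edge ends are in $X_s$, and all four are in $X_{s+1}$. Therefore
\[
 \sum_t\#(G\cap B_t)\leq2K.
\]
Let $h=\lfloor\sqrt{K/|\chi|}\rfloor+1$. Choose a residue class modulo $h$ so that the $B_t$ with $t$ in this class meet $G$ at most $2K/h$ times in total. Call their components \emph{level curves}.

Let $B$ be the union of $\partial Y'$ and the level curves that are not contractible in $Y'$. Cutting $Y'$ along $B$ gives surfaces $Z$ with $\chi(Z)\leq0$ and $\sum|\chi(Z)|=|\chi(Y')|\leq2|\chi|$. Let $Z^\circ$ be $Z$ with the open discs bounded by contractible level curves removed.

\begin{claim}
Every point of $Z^\circ\setminus G$ is joined to $\partial Z$ by a path in $Z^\circ$ that crosses $G$ at most $h+2$ times.
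\end{claim}

\begin{proof}
The surface $Z^\circ$ is a component of the closure of $U_t\setminus U_{t-h}$ for some $t$ in the chosen class, where $U_{t-h}$ is empty if $t<h$. Start at the given point and stay in $U_t$. With at most two crossings we reach a region of height at most $t$. With at most $h$ more we descend to $B_{t-h}$, or to $\partial Y'$ if $t<h$.

It remains to see that the first component of $B_{t-h}$ we meet is not contractible. Suppose it bounds a disc. Every component of $U_{t-h}$ meets $\partial Y'$, so this disc lies on the side away from $U_{t-h}$. It then contains $Z^\circ$, contrary to the definition of $Z^\circ$.
\end{proof}

For each $Z$ with $\chi(Z)<0$ we use a tree-cotree decomposition \cite{Eppstein}. Take a cell decomposition of $Z^\circ$ in which each $1$-cell crosses $G$ at most once. Choose it so that the $1$-skeleton crosses every edge of $G\cap Z^\circ$ and is connected within each component of $Z^\circ\setminus G$. Extend it to $Z$ by adding the outermost removed discs as $2$-cells. By the claim, each vertex is joined to $\partial Z$ by an edge path crossing $G$ at most $h+2$ times.

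Let $T$ be a shortest path forest rooted on $\partial Z$, where length is the number of crossings with $G$. Among the interior $1$-cells not in $T$, discard a set dual to a spanning tree of the $2$-cells. By Euler's formula, $1-\chi(Z)\leq2|\chi(Z)|$ of them remain. These $1$-cells, together with the paths in $T$ from their ends to $\partial Z$, cut $Z$ into a disc. Each accounts for at most $2h+5$ crossings with $G$.

Add all of these graphs to $B$, and push the result into the interior of $Y$. It cuts $Y$ into discs and annuli, and the number of times it meets $G$ is at most
\[
 b+\frac{2K}{h}+4|\chi|(2h+5)\leq b+10\sqrt{|\chi|K}+28|\chi|.
\]
Now apply Lemma \ref{lem:clean}.
\end{proof}

\begin{cor}\label{cor:pantsdec}
A closed curve in $Y$ with $K$ crossings can be homotoped to meet some pants decomposition at most $C(|\chi|^{3/2}\sqrt K+|\chi|^2)$ times.
\end{cor}

\begin{proof}
Take $H$ from the proposition. In each component of $H$, start with a spanning tree and add the other edges one at a time. After the first edge the regular neighborhood is an annulus, and each later edge enlarges it by a pair of pants. Take the boundary curves of all these neighborhoods up to isotopy, omitting those parallel to $\partial Y$. They form a pants decomposition of $Y$. It has at most $\frac32|\chi|$ curves, and each runs along every edge of $H$ at most twice. So it meets the curve at most $3|\chi|\cdot\#(G\cap H)$ times.
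\end{proof}

\subsection{Bound on the turning of the pieces}

Let $H$ be a spine. A \emph{piece} of $G$ is a subarc between two consecutive points of $G\cap H$. It lies in a collar $(\R/\Z)\times[0,1]$, with both ends on the boundary circle that comes from $H$. The ends of a lift of the piece bound an interval in $\R$. The \emph{turning number} of the piece is the integer part of the length of this interval.

\begin{lem}\label{lem:turn}
Suppose the pieces in one collar have turning numbers $w_1,\dots,w_r$, and that the collar contains $K$ crossings of $G$. Then
\[
 \sum_jw_j\leq K\qquad\text{and}\qquad\sum_j\log(1+w_j)\leq2\sqrt K.
\]
\end{lem}

\begin{proof}
Let $I_j$ be the interval of the $j$th piece. Two lifts must cross if their endpoints alternate. The endpoints of $I_j$ alternate with those of its translates by $1,\dots,w_j$. So the $j$th piece has at least $w_j$ self-crossings, which gives the first bound.

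Suppose $i\neq j$ and $I_i$ is no longer than $I_j$. Each endpoint of $I_j$ lies in at least $w_i$ translates of $I_i$, and no translate contains both. So these two pieces cross at least $2\min(w_i,w_j)$ times. If $n_s$ is the number of $j$ with $w_j\geq s$, we get
\[
 K\geq\sum_{i,j}\min(w_i,w_j)=\sum_{s\geq1}n_s^2.
\]
Since $\log(1+w)\leq\sum_{s=1}^w1/s$, the Cauchy--Schwarz inequality gives
\[
 \sum_j\log(1+w_j)\leq\sum_{s\geq1}\frac{n_s}{s}\leq2\sqrt K.\qedhere
\]
\end{proof}

\section{The size of an arc in a pair of pants}

Let $\p$ be a pair of pants, and identify its interior with $\mathbb H^2/\Gamma(2)$, where $\Gamma(2)<\PSL_2(\Z)$ is the principal congruence subgroup of level $2$. The cusps of $\mathbb H^2$ correspond to primitive vectors in $\Z^2$, up to sign. The three boundary components of $\p$ are represented by
\[
 v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(1,1).
\]
Define $N_i$ by $N_iv=\det(v_i,v)\,v_i$. Then $N_i^2=0$, and the stabilizer of the cusp $v_i$ is generated by $I+2N_i$.

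Mark a point $o_i$ on the $i$th boundary component. Join these points to a base point by a tripod that lifts into the ideal triangle $v_1v_2v_3$. An arc $a$ from $o_i$ to $o_j$ then determines an element $g\in\Gamma(2)$, and a lift of $a$ runs from the cusp $v_i$ to the cusp $gv_j$. Set
\[
 \lambda(a)=|\det(v_i,gv_j)|.
\]
This does not change when the ends of $a$ slide along the boundary, so it is defined for all proper arcs. It is a positive integer when $a$ is essential. It equals $1$ for the three simple arcs joining distinct boundary components, and $2$ for the other three essential simple arcs.

\begin{lem}\label{lem:pants}
Let $G$ be a diagram in $\p$ with $K$ crossings.
\begin{enumerate}
\item[(a)] If $G$ consists of essential arcs $a_1,\dots,a_n$, then $\sum_j\log\lambda(a_j)\leq C(n+\sqrt K)$.
\item[(b)] If $G$ is a closed curve representing $g\neq1$, then there is a $v\in\Z^2$ with $1\leq|\det(v,gv)|\leq e^{C\sqrt{K+1}}$.
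\end{enumerate}
\end{lem}

\begin{proof}
For (a), we may assume $n\geq1$. Proposition \ref{prop:levels} gives a spine $H$ meeting $G$ at most $2n+10\sqrt K+28$ times. The arcs dual to the edges of $H$ are disjoint, simple, essential and pairwise non-homotopic. After an isotopy, they are geodesics.

We use the Ford horoballs. The distance between the horoballs at distinct cusps $v$ and $v'$ is $2\log|\det(v,v')|$. Their boundaries project to horocycles of length $2$.

Suppose an arc $a$ crosses $H$ exactly $r$ times, and its pieces have turning numbers $w_1,\dots,w_{r-1}$. A lift of $a$ visits lifted collars that correspond to horoballs $D_0,\dots,D_r$. Consecutive horoballs are joined by a lift of a dual arc, and the part of this arc between them has length at most $2\log2$. The two such segments that end on $D_j$ have feet at most $2(w_j+1)$ apart along $\partial D_j$. So the hyperbolic distance between the feet is at most
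\[
 2\sinh^{-1}(w_j+1)\leq2\log(2w_j+3).
\]
By the triangle inequality,
\begin{equation}\label{eq:lambda}
 \lambda(a)\leq2^r\prod_j(2w_j+3)\leq6^r\prod_j(1+w_j).
\end{equation}
Take logarithms, add over the arcs, and apply Lemma \ref{lem:turn} in each of the three collars. This proves (a).

For (b), first suppose $g$ is conjugate to the $j$th power of a boundary curve. If $v$ is a Farey neighbor of its fixed cusp, then $|\det(v,gv)|=2|j|\leq2(K+1)$.

Otherwise $g$ fixes no cusp. Take a spine from Proposition \ref{prop:levels}; the curve must cross it. Cut the curve inside one piece and extend the two ends to the boundary along parallel paths. The resulting arc has $\lambda=|\det(v,gv)|\neq0$ for some primitive $v$. Again apply (\ref{eq:lambda}) and Lemma \ref{lem:turn}.
\end{proof}

\section{A representation adapted to a curve}\label{sec:fixed}

\begin{prop}\label{prop:rep}
Let $S$ be compact with Euler characteristic $\chi<0$, let $x\in\pi$ be non-trivial, and let $K=i(x)$. There is a subgroup $\hat\pi<\pi$ of index at most $2$ with the following property. If $x\in\hat\pi$, then there is a homomorphism $\rho:\hat\pi\to\PSL_2(\Z[\tau])$, trivial modulo $2$, and a vector $v\in\Z^2$, so that
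\[
 \Lambda(\tau)=\det(v,\rho(x)v)
\]
is non-zero. Moreover, $\Lambda$ has degree at most $M$ and leading coefficient at most $e^M$ in absolute value, where
\[
 M=C(|\chi|^{3/2}\sqrt K+|\chi|^2).
\]
\end{prop}

\begin{proof}
Let $P$ be the pants decomposition from Corollary \ref{cor:pantsdec}. Draw $x$ with $K$ crossings and with the least possible number $d$ of points on $P$. Let $\hat\pi$ consist of the loops that cross $P$ an even number of times, and let $\hat S$ be the corresponding cover. The pairs of pants lift homeomorphically to $\hat S$. We can color the lifts black and white so that each lifted curve of $P$ has a black side and a white side.

\begin{claim}
There is a map $f:\hat S\to\p$ that is a homeomorphism on each pair of pants.
\end{claim}

\begin{proof}
The dual graph of the lifted decomposition is bipartite, with degrees at most $3$. By K\H{o}nig's edge coloring theorem, we can label its edges by $1,2,3$ so that the edges at each vertex have different labels. Label the components of $\partial\hat S$ so that every pair of pants sees all three labels.

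Map each pair of pants to $\p$ by a homeomorphism that respects labels, preserving orientation on black pants and reversing it on white ones. The two maps defined on a common boundary curve are then isotopic, so we can make them agree.
\end{proof}

Mark the preimages of the points $o_i$. Any loop in $\hat S$ can be homotoped to cross the lifted curves of $P$ only at marked points. To each subpath $a$ lying in one pair of pants, assign the element of $\Gamma(2)$ given by $f(a)$. To each crossing of a curve labeled $i$, assign
\[
 T_i^{\pm1}=I\pm2\tau N_i,
\]
with the plus sign for a crossing from black to white. Multiply these matrices in order. The matrix $T_i$ commutes with $I+2N_i$, which is the image of the curve being crossed. So by van Kampen's theorem this defines a homomorphism $\rho$ on $\hat\pi$. It is trivial modulo $2$, and changing the base point only conjugates it.

Now suppose $x\in\hat\pi$ and lift it to $\hat S$. If $d=0$, then $x$ lies in one pair of pants, and we are done by Lemma \ref{lem:pants}(b). Otherwise $x$ is a concatenation of essential arcs $a_1,\dots,a_d$. Say $a_j$ runs from label $i_{j-1}$ to label $i_j$, where $i_0=i_d$, and has matrix $g_j$. With the base point at the start of $a_1$,
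\[
 \rho(x)=g_1T_{i_1}^{\pm1}g_2T_{i_2}^{\pm1}\cdots g_dT_{i_d}^{\pm1}.
\]
Take $v=v_{i_0}$, which is fixed by the last factor. Then $\Lambda$ has degree at most $d-1$. By the definition of $N_i$, the coefficient of $\tau^{d-1}$ is
\[
 \pm2^{d-1}\prod_j\det(v_{i_{j-1}},g_jv_{i_j})=\pm2^{d-1}\prod_j\lambda(f(a_j))\neq0.
\]
There are at most $2|\chi|$ pairs of pants, and together they contain at most $K$ crossings. Apply Lemma \ref{lem:pants}(a) in each one and use the Cauchy--Schwarz inequality. The logarithm of the absolute value of the coefficient is then at most $C(d+\sqrt{|\chi|K})$. Corollary \ref{cor:pantsdec} bounds $d$, which completes the proof.
\end{proof}

\section{Lower bound for an arbitrary surface}

The power of $|\chi|$ in Proposition \ref{prop:rep} comes from passing to a pants decomposition. We now avoid that step by building a representation directly from a spine.

\subsection{Four-valent spines}

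Given a diagram $G$ in a compact connected surface $Y$, choose a cell decomposition of $Y$ in which every edge of $G$ is a $1$-cell. Let $G^*$ be the graph dual to the interior $1$-cells. It crosses each edge of $G$ once, and it cuts $Y$ into discs and collars of $\partial Y$.

\begin{lem}\label{lem:four}
Suppose $\partial Y\neq\emptyset$ and $\chi(Y)<0$. If $G$ has $E$ edges, then there is a spine that meets $G$ at most $2E$ times and whose vertices all have degree $4$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:clean}, $G^*$ contains a spine. Choose a rooted spanning tree of this spine. Visit the vertices other than the root, each one after all of its descendants. If the current vertex has odd degree, let $e$ be the tree edge to its parent. Take an edge end that is next to $e$ at this vertex, and slide it along $e$ to the parent.

The result is still a spine. The edge $e$ has not been altered by earlier slides, and we slide along it only once. So all the slides together add at most $E$ crossings with $G$.

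At the end, every vertex other than the root has positive even degree, and so the root does too. Erase the vertices of degree $2$. Split each vertex of degree at least $6$ into a small tree with vertices of degree $4$. This adds no crossings.
\end{proof}

\subsection{The size of an arc}

Let $R=\Z[\sqrt2]((t))$ be the ring of formal Laurent series. For $f\in R$, let $\ell(f)$ be its lowest non-zero coefficient, with $\ell(0)=0$. Call $f\neq0$ \emph{positive} if $\ell(f)=p+q\sqrt2$ with integers $p,q\geq0$. If $f$ and $g$ are positive, then so are $f+g$ and $fg$, and
\[
 \ell(f+g)\leq\ell(f)+\ell(g),\qquad\ell(fg)=\ell(f)\ell(g).
\]
Dividing a positive element by $\sqrt2$, when possible, gives a positive element. Therefore,
\begin{equation}\label{eq:div}
 \text{if $f$ is positive and $(\sqrt2)^j$ divides $f$, then }\ell(f)\geq(\sqrt2)^j.
\end{equation}

Let $H$ be a four-valent spine of $Y$. For each vertex $\nu$, choose a series $u_\nu\in\Z((t))$ with lowest term $t^{n_\nu}$, where the $n_\nu$ are distinct positive integers. Give the four corners at $\nu$ the weights $y,y',y,y'$ in cyclic order, where
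\[
 y=\sqrt2\,u_\nu,\qquad y'=\sqrt2\,u_\nu^{-1}.
\]
These weights are positive, and $yy'=2$. At most two corners of $H$ have weights with the same lowest exponent. So if $z$ is a sum of weights in which each corner is used at most $s$ times, then
\begin{equation}\label{eq:run}
 \ell(z)\leq2\sqrt2\,s.
\end{equation}
The purpose of the variable $t$ is that this bound does not depend on the number of corners.

The arcs dual to the edges of $H$ cut $Y$ into octagons, one for each vertex. The sides of an octagon alternate between dual arcs and segments of $\partial Y$, with one segment for each corner. Assign $J$ to every dual arc, in either direction. To a segment of weight $y$, traversed with the surface on the right, assign
\[
 L(y)=\mat1y01.
\]
The matrix $L(y)JL(y')J$ has trace $yy'-2=0$, so its square is $-I$. Thus the product around each octagon is trivial in $\PSL_2(R)$. We get a matrix $\rho(a)\in\PSL_2(R)$ for every homotopy class of paths $a$ between endpoints of dual arcs, and $\rho$ respects concatenation. Modulo $\sqrt2$, each $\rho(a)$ is $I$ or $J$.

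Let $\lambda(a)$ be the lower left entry of $\rho(a)$, up to sign. It is unchanged when the ends of $a$ slide along $\partial Y$, so it is defined for all proper arcs.

\begin{lem}\label{lem:hecke}
Let $a$ be an essential arc that crosses $H$ exactly $r$ times, and whose pieces have turning numbers $w_1,\dots,w_{r-1}$. Then $\lambda(a)$ is positive for one choice of sign, and
\[
 \ell(\lambda(a))\leq12^r\prod_j(1+w_j).
\]
\end{lem}

\begin{proof}
Slide the points of $a\cap H$ to the midpoints of their edges, and retract each piece onto $H$ across its collar. The $j$th piece becomes a path that turns left at every vertex or turns right at every vertex. It passes each corner at most $w_j+1$ times.

Concatenate these paths and cancel backtracking. The reduced path is made of at most one subpath from each piece. Consecutive subpaths meet at the midpoint of an edge or at a vertex.

Represent a directed edge of $H$ by the left endpoint of its dual arc. Suppose we enter a vertex with weight $y$ on the left and $y'$ on the right. The matrices for turning left, going straight and turning right are
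\begin{gather*}
 L(y)=\mat1y01,\qquad L(y)JL(y')=\mat y11{y'},\\
 L(y)JL(y')JL(y)=\mat10{y'}1.
\end{gather*}
Let $A$ be the product of these matrices along the reduced path. Its entries are zero or positive, and its diagonal entries are positive. Its lower left entry vanishes only if every turn is to the left. Its upper right entry vanishes only if every turn is to the right.

Up to sliding its ends, $a$ has matrix $J^\epsilon AJ^{\epsilon'}$. Here $\epsilon$ is $0$ or $1$ according as $a$ starts on the left or the right of the reduced path, and $\epsilon'$ is defined in the same way at the other end. So $\lambda(a)$ is an entry of $A$, up to sign. It is the lower left entry if both ends are on the left, the upper right entry if both are on the right, and a diagonal entry otherwise. If it vanished, $a$ would be homotopic into $\partial Y$. Hence it is positive.

For a matrix whose entries are zero or positive, let $\|\cdot\|$ be the largest row sum of the values of $\ell$. This is submultiplicative. The turns inside the subpath from the $j$th piece multiply to $L(z)$ or its transpose, where $z$ is a sum of weights. By (\ref{eq:run}), this matrix has norm at most
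\[
 1+2\sqrt2(w_j+1)\leq4(1+w_j).
\]
Each turn between two subpaths has norm at most $1+\sqrt2\leq3$. Multiplying these bounds gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}

Let $x\in\gamma_k(\pi)$ be non-trivial, with $k\geq2$, and let $K=\max\{1,i(x)\}$. We show that $k\leq200K$.

Some compact connected subsurface contains a minimal diagram of $x$, the loops in an expression of $x$ as a product of $k$-fold commutators, and a homotopy between the two. So we may assume that $S$ is compact. Its fundamental group is non-abelian, so $\chi(S)<0$. A minimal diagram of $x$ has at most $2K$ edges.

We will find a positive $f\in R$, divisible by $(\sqrt2)^{\lfloor k/2\rfloor}$, with
\begin{equation}\label{eq:goal}
 \ell(f)\leq(\sqrt2)^{4K}\,12^{12K}\,2^K.
\end{equation}
The right side is less than $(\sqrt2)^{93K}$. By (\ref{eq:div}), this gives $k\leq186K+1\leq200K$.

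\medskip
\noindent\textbf{Case 1: $S$ has boundary.} Take a spine from Lemma \ref{lem:four}, meeting $x$ at most $4K$ times, and define $\rho$ as above. By Corollary \ref{cor:depth}(b), the off-diagonal entries of every conjugate of $\rho(x)$ are divisible by $(\sqrt2)^{\lfloor k/2\rfloor}$.

Suppose $x$ is conjugate to the $j$th power of a boundary curve. Then $\rho(x)$ is conjugate to $L(jz)$, where $z$ is the sum of the weights along that curve. Take $f=|j|z$. By (\ref{eq:run}), $\ell(f)\leq2\sqrt2(K+1)$.

Otherwise $x$ crosses the spine. Move the base point into one of the pieces of $x$, and then across the collar to $\partial S$. Now $x$ is an essential arc, and we take $f=\lambda(x)$. Since $1+w\leq2^w$, Lemmas \ref{lem:turn} and \ref{lem:hecke} give $\ell(f)\leq12^{4K}2^K$. In both cases (\ref{eq:goal}) holds.

\medskip
\noindent\textbf{Case 2: $S$ is closed.} Let $G$ be a minimal diagram of $x$, and choose a spanning tree of $G^*$. Since $S$ is not a sphere, two of the other edges have ends that alternate around the tree. A regular neighborhood of the tree and these two edges is a one-holed torus $Y_1$. Its boundary $\alpha$ meets $G$ at most $4K$ times. Let $Y_2$ be the other side of $\alpha$.

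Redraw $x$ with $i(x)$ crossings and the least possible number $d\leq4K$ of points on $\alpha$. The diagrams $x\cap Y_1$ and $x\cap Y_2$ have at most $6K$ edges in total. By Lemma \ref{lem:four}, there are four-valent spines of $Y_1$ and $Y_2$ that together meet $x$ at most $12K$ times. The first has one vertex, and the second has $n=|\chi(Y_2)|\geq1$ vertices.

We choose the weights so that the two representations match along $\alpha$. On $Y_2$, let the series $u_\nu$ be $t,t^2,\dots,t^n$, and put
\[
 \sigma=\sum_{j=1}^n(t^j+t^{-j}).
\]
Then $\sigma^{-1}\in\Z[[t]]$ has lowest term $t^n$. Iterating $u\mapsto\sigma^{-1}(1+u^2)$ from $u=0$ converges to a series $u\in\Z[[t]]$ with lowest term $t^n$ and $u+u^{-1}=\sigma$. Use this series at the vertex of $Y_1$. On each side, the sum of all the weights is now $z=2\sqrt2\,\sigma$.

Call the two representations $\rho_1$ and $\rho_2$, with a common base point on $\alpha$. The two sides induce opposite orientations on $\alpha$, so we may assume $\rho_1(\alpha)=L(z)$ and $\rho_2(\alpha)=L(-z)$. The matrix
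\[
 T=\mat1{\sqrt2\,\tau}0{-1}
\]
satisfies $T^2=I$ and $TL(-z)T=L(z)$, and it is congruent to $I$ modulo $\sqrt2$. So $\rho_1$ and $T\rho_2T$ fit together to give $\rho:\pi\to\PSL_2(R[\tau])$, to which Corollary \ref{cor:depth}(b) applies.

If $d=0$, then $x$ lies in $Y_1$ or $Y_2$, and we choose $f$ as in Case 1. Otherwise $x$ is conjugate to a product of essential arcs $a_1,\dots,a_d$, lying alternately in $Y_1$ and $Y_2$. Then $\rho(x)$ is conjugate to
\[
 \rho_1(a_1)\,T\,\rho_2(a_2)\,T\cdots\rho_2(a_d)\,T.
\]
In the lower left entry of this matrix, the coefficient of $\tau^{d-1}$ is $\pm f$, where
\[
 f=(\sqrt2)^{d-1}\prod_j\lambda(a_j).
\]
So $f$ is divisible by $(\sqrt2)^{\lfloor k/2\rfloor}$. By Lemmas \ref{lem:turn} and \ref{lem:hecke}, it is positive and satisfies (\ref{eq:goal}). \qed

\section{Size of $m(S,k)$ on a fixed surface}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
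Let $x\in\gamma_k(\pi)$ be non-trivial, with $k\geq2$, and let $K=i(x)$. Take $\Lambda$ and $M$ from Proposition \ref{prop:rep}. By Corollary \ref{cor:depth}(a), every coefficient of $\Lambda$ is divisible by $2^{\lfloor k/2\rfloor}$. The leading coefficient is a non-zero integer, so $2^{\lfloor k/2\rfloor}\leq e^M$. Therefore
\[
 k\leq C(|\chi|^{3/2}\sqrt K+|\chi|^2).
\]
If $K\geq|\chi|$, the second term is at most the first. If $K<|\chi|$, then Theorem \ref{thm:unif} gives $k\leq200(K+1)\leq200\sqrt{|\chi|(K+1)}$. In both cases,
\[
 k^2\leq C|\chi|^3(K+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Take $\hat\pi$ from Proposition \ref{prop:rep}. If $x\notin\hat\pi$ we are done, so suppose $x\in\hat\pi$, and take $\rho$, $v$, $\Lambda$ and $M$ as in the proposition.

By Chebyshev's estimates, the product of the primes in $(M,CM]$ exceeds $e^M$. So one such prime $p$ does not divide the leading coefficient of $\Lambda$. Since $p$ is larger than the degree of $\Lambda$, there is a $\tau_0\in\mathbb F_p$ with $\Lambda(\tau_0)\neq0$. Setting $\tau=\tau_0$ gives an action of $\hat\pi$ on the projective line over $\mathbb F_p$, in which $x$ moves the point $[v]$. The stabilizer of $[v]$ does not contain $x$, and its index in $\pi$ is at most $2(p+1)\leq C_S\sqrt{i(x)+1}$.
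\end{proof}

\end{document}
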